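# Sudden Cycles That Cool Below the Otto Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coherent and incoherent Otto refrigerators are compared with the same energy levels and the same thermal transition rates. A four stroke sudden cycle of a three-level medium is constructed which cools at an arbitrarily small fraction of the temperature at which every incoherent cycle stops. For this medium the thresholds are found exactly. The usual Otto limit on the cold temperature can be broken incoherently only when a ratio of two decay rates exceeds $1$, and coherently only when it exceeds $(\sqrt5-1)/2$. Both thresholds are sharp. The sudden cycles of a coupled spin pair are solved in closed form and never extract more heat than the frictionless cycle. No number of identically damped spins breaks the Otto limit, even with entangling strokes.

## I. Introduction

A reciprocating refrigerator changes the level spacing of its working medium between contacts with two baths. If all spacings are multiplied by $\nu>1$ on the way to the hot bath, the ordinary Otto cycle cools as long as the cold bath is warmer than the *Otto temperature*

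$$T_O=T_h/\nu. \tag{1}$$

Feldmann and Kosloff [1] studied this cycle for two coupled spins with very short segments. In these *sudden* cycles coherence survives the contact with the baths, and the authors described them as purely quantum. They derived approximate cooling powers for several parameter families and found disconnected islands of refrigeration, examined further in [2].

Uzdin, Levy and Kosloff [3] later showed that a short coherent cycle can outperform its own dephased version. That comparison keeps the strokes fixed. Other results favor incoherent driving. Coherence lowers engine power in linear response [4], and it spoils the sudden refrigeration of a qubit [5]. Gains from coherence are known with degenerate levels [6], with coherence supplied from outside [7], in transient cooling [8], and when the thermal generator itself may be redesigned [9].

The closest mathematical work is in control theory. Permutations of populations cool a zero-temperature $\Lambda$ system optimally [10]. For an equidistant ladder, permutations and thermal relaxation keep the state majorized by the Gibbs state [11]. Malvetti [12] found that coherent control gives the $\Lambda$ system additional eigenvalue velocities, which do not help cooling. He remarked that such controls might improve on results like those of [11].

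In the present study the levels and baths are fixed, and *all* coherent cycles are compared with *all* incoherent ones. The main result, in Sec. V, concerns a ladder with gaps $\delta$ and $\Delta$. Let $k$ be the ratio of the upper to the lower decay rate in the hot bath. For $\delta\ll T_O\ll\Delta$, and the cold bath specified below, the minimum temperature is:

| Range of $k$ | Incoherent cycles | All cycles |
|---|---|---|
| $k\le(\sqrt5-1)/2$ | exactly $T_O$ | exactly $T_O$ |
| $(\sqrt5-1)/2<k\le1$ | exactly $T_O$ | of order $\delta$ |
| $k>1$ | of order $\delta$ | of order $\delta$ |

In the middle row coherence lowers the minimum temperature by an unbounded factor. To my knowledge, no such separation has been shown for a periodic refrigerator with fixed thermal baths and nondegenerate transitions.

Two supporting results show why the working medium of [1] has to be changed. Its approximate formulas are replaced by one exact expression with sharp bounds, and the limit $T_O$ is proved for any number of spins.

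## II. The Cycle of Operation

Units are $\hbar=k_B=1$. The basic cycle has four segments:

1. $A\to B$, the *cold isochore*, with Hamiltonian $H_c$ and dissipator $\mathcal L_c$, for a time $\tau_c$.
2. $B\to C$, the *compression adiabat*, a unitary map.
3. $C\to D$, the *hot isochore*, with $H_h=\nu H_c$ and dissipator $\mathcal L_h$, for a time $\tau_h$.
4. $D\to A$, the *expansion adiabat*, a second unitary map.

Operators are written in the energy basis of the current isochore. The heat current from bath $\alpha=c,h$ is $J_\alpha=\mathrm{tr}(H_\alpha\mathcal L_\alpha\rho)$. Its integral over one period of the limit cycle is $Q_\alpha$, and refrigeration means $Q_c>0$.

More generally, a *cycle* is any finite sequence of isochores and adiabats, with no auxiliary system. The constructions below use unitary adiabats. The impossibility results of Sec. V allow any unital channel.

A cycle is *incoherent* if its adiabats map diagonal states to diagonal states. This class contains the frictionless cycles, all permutations of populations, and the dephased version of every coherent cycle.

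For $T_c>T_O$ the slow frictionless cycle refrigerates, since the equilibrium energy of $H_c$ is larger at $T_c$ than at $T_O$. The question is what happens for $T_c\le T_O$.

### A. The spin pair

The medium of [1] has levels $-\Omega,0,0,\Omega$, so $\nu=\Omega_h/\Omega_c$. Its energy and two coherence variables form a vector $\mathbf r=-(E,L,C)/\Omega$, with energy axis $\mathbf e$. Any field schedule on an adiabat rotates $\mathbf r$. On an isochore,

$$\mathbf e\cdot\mathbf r\to\eta\,\mathbf e\cdot\mathbf r+(1-\eta)z,\qquad \eta=e^{-\Gamma\tau},\quad z=\tanh(\Omega/2T). \tag{2}$$

The transverse part of $\mathbf r$ rotates about $\mathbf e$ and shrinks by a factor $K\le\eta$.

### B. The three-level ladder

Let $H_c=\mathrm{diag}(0,\delta,\delta+\Delta)$ with $\Delta\ge4\delta$. With $\mathcal D[F]\rho=F\rho F^\dagger-\frac12\{F^\dagger F,\rho\}$, each bath has the standard weak-coupling dissipator

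$$\mathcal L=\gamma\big(\mathcal D[|0\rangle\langle1|]+a\,\mathcal D[|1\rangle\langle0|]\big)+\kappa\big(\mathcal D[|1\rangle\langle2|]+b\,\mathcal D[|2\rangle\langle1|]\big). \tag{3}$$

All rates are positive. Detailed balance fixes

$$a_c=e^{-\delta/T_c},\quad b_c=e^{-\Delta/T_c},\quad a_h=e^{-\delta/T_O},\quad b_h=e^{-\Delta/T_O}.$$

The free evolution commutes with $\mathcal L$ and is absorbed into the adiabats. The relevant rate ratios are

$$k=\frac{\kappa_h}{\gamma_h},\qquad \Lambda=\frac{\Delta\kappa_c}{\delta\gamma_c},\qquad\text{with }1\le\Lambda\le2. \tag{4}$$

Thus $\Lambda=1$ describes a cold bath whose decay rates are inversely proportional to the gaps. In terms of the populations $p_n$,

$$J_c=\delta\gamma_c\big[a_cp_0-(1-\Lambda b_c)p_1-\Lambda p_2\big]. \tag{5}$$

Every level has a positive escape rate. The first jump leaves the medium in an energy eigenstate, from which all levels are reached. An isochore of positive duration therefore maps every state to an operator bounded below by a fixed positive multiple of the identity, and strictly contracts the trace distance. Hence each cycle has a unique attracting limit cycle.

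## III. The Cooling Power

### A. Exact solution for the spin pair

Write the two adiabats in Euler form, with tilt angles $\theta_1$ (compression) and $\theta_2$ (expansion). Absorb their rotations about $\mathbf e$ into the isochores, whose total rotation angles become $\phi_c$ and $\phi_h$. Put $C_i=\cos\theta_i$, $S_i=\sin\theta_i$, $K=K_cK_h$, $X=\cos\phi_c\cos\phi_h$ and $Y=\sin\phi_c\sin\phi_h$. Define

$$\begin{aligned}
d&=1-K[(1+C_1C_2)X-(C_1+C_2)Y]+K^2C_1C_2,\\
t_{cc}&=-S_1S_2K_h(\cos\phi_h-K\cos\phi_c)/d,\\
t_{ch}&=\{C_2+K^2C_1-K[(C_1+C_2)X-(1+C_1C_2)Y]\}/d.
\end{aligned}\tag{6}$$

The exchange $c\leftrightarrow h$, $1\leftrightarrow2$ defines $t_{hh}$ and $t_{hc}$. Appendix A shows that, for all positive contact times, all field schedules and any dephasing,

$$Q_c=\Omega_c(1-\eta_c)\,\frac{(1-\eta_h)t_{ch}z_h-\big[(1-t_{cc})(1-\eta_ht_{hh})-\eta_ht_{ch}t_{hc}\big]z_c}{(1-\eta_ct_{cc})(1-\eta_ht_{hh})-\eta_c\eta_ht_{ch}t_{hc}}. \tag{7}$$

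The same exchange gives $Q_h$. The denominator is positive, so the islands of [1] are exactly the regions where the numerator is positive.

A sharp bound also follows. By the triangle inequality, an isochore takes $|\mathbf r|$ to at most $\eta|\mathbf r|+(1-\eta)z$. The adiabats preserve $|\mathbf r|$. Closing the cycle gives

$$|\mathbf r_A|-z_c\le\frac{(1-\eta_h)(z_h-z_c)}{1-\eta_c\eta_h}.$$

Since $Q_c=\Omega_c(1-\eta_c)(\mathbf e\cdot\mathbf r_A-z_c)$,

$$Q_c\le\Omega_c\frac{(1-\eta_c)(1-\eta_h)}{1-\eta_c\eta_h}(z_h-z_c). \tag{8}$$

Equality holds for the frictionless cycle, $\theta_1=\theta_2=0$. At given contact times, coherence never increases the heat extracted by the spin pair.

### B. A sudden cycle of the ladder

Fix $0\le s<1$ and put

$$|\psi\rangle=\sqrt s\,|0\rangle+\sqrt{1-s}\,|1\rangle.$$

Let $V$ be the real reflection that exchanges $|0\rangle$ with $|\psi\rangle$ and fixes $|2\rangle$. The compression adiabat is $V$. The expansion adiabat is $RV$, where

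$$R=i|0\rangle\langle0|+|1\rangle\langle2|+|2\rangle\langle1|.$$

For $s=0$ the cycle is incoherent. Take $\tau_c=f\tau$ and $\tau_h=(1-f)\tau$ with $0<f<1$, and let $\tau\to0$.

The limit-cycle state $\rho_\tau$ at $A$ obeys

$$\rho_\tau=R\big[\rho_\tau+\tau\bar{\mathcal L}\rho_\tau+O(\tau^2)\big]R^\dagger,\qquad \bar{\mathcal L}\rho=f\mathcal L_c\rho+(1-f)V\mathcal L_h(V\rho V)V. \tag{9}$$

Any accumulation point $\rho_0$ of $\rho_\tau$ commutes with $R$. The eigenvalues of $R$ are distinct, with eigenvectors $|0\rangle$ and $|\pm\rangle=(|1\rangle\pm|2\rangle)/\sqrt2$. So $\rho_0$ is diagonal in this basis.

Take the diagonal elements of Eq. (9) in the same basis and divide by $\tau$. The populations of $\rho_0$ are then stationary for the three-state rate equation induced by $\bar{\mathcal L}$.

That rate equation is irreducible, because the cold bath connects $0$ with $\pm$ in both directions. It is symmetric under $+\leftrightarrow-$, because $\bar{\mathcal L}$ commutes with conjugation by $\mathrm{diag}(1,1,-1)$. Its solution is therefore unique and symmetric, and

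$$\rho_\tau\to\rho_0=\frac{\mathrm{diag}(y,1,1)}{y+2}. \tag{10}$$

The balance of level $0$ determines $y$. From Eq. (3),

$$\begin{aligned}
\Gamma_+&\equiv\langle\psi|\mathcal L_h(I)|\psi\rangle=\gamma_h(1-a_h)(2s-1)+\kappa_h(1-b_h)(1-s),\\
\Gamma_-&\equiv-\langle\psi|\mathcal L_h(|\psi\rangle\langle\psi|)|\psi\rangle=\gamma_h[(1-s)^2+a_hs^2]+\kappa_hb_h(1-s).
\end{aligned}\tag{11}$$

The balance reads $f\gamma_c(1-a_cy)+(1-f)[\Gamma_+-\Gamma_-(y-1)]=0$. Hence

$$y=\frac{f\gamma_c+(1-f)\Gamma_-y_h}{f\gamma_ca_c+(1-f)\Gamma_-},\qquad y_h=1+\frac{\Gamma_+}{\Gamma_-}. \tag{12}$$

Equation (5) gives the cooling power, with the adiabats counted as instantaneous:

$$\mathcal P_c=\lim_{\tau\to0}\frac{Q_c}{\tau}=f\delta\gamma_ca_c\,\frac{y-y_c}{y+2},\qquad y_c=\frac{1+\Lambda(1-b_c)}{a_c}. \tag{13}$$

The value $y$ is a weighted mean of $y_h$ and $1/a_c$, and $1/a_c<y_c$. Thus $\mathcal P_c>0$ for some $f$ exactly when

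$$y_h>y_c. \tag{14}$$

In that case $Q_c>0$ for all sufficiently short finite contact times.

Three cases will be needed, all with $\Lambda=1$.

1. **Incoherent cycle.** As $a_{c/h}\to1$ and $b_{c/h}\to0$, one has $y_c\to2$ and
$$y_h\to1+k\,\frac{1-s}{(1-s)^2+s^2}. \tag{15}$$
For $s=0$, condition (14) holds near this limit if $k>1$.

2. **Coherent cycle.** The fraction in Eq. (15) reaches $(1+\sqrt2)/2$ at $1-s=1/\sqrt2$. Condition (14) then holds near the same limit if $k>2(\sqrt2-1)\approx0.83$.

3. **Equal decay rates.** For $k=1$ and $s=1/3$, Eq. (11) gives $y_h=(7+4a_h)/(4+a_h+6b_h)$. Suppose that
$$20\,\delta\le T_c\le T_O\le\Delta/4. \tag{16}$$
Then $a_h\ge a_c>0.95$ and $b_h<0.02$. Consequently $y_h>10.8/5.07>2.13$, while $y_c<2/0.95<2.11$. The cycle refrigerates throughout the range (16).

## IV. The Coefficient of Performance and the Entropy Generation

The coefficient of performance is $\mathrm{COP}=Q_c/(-Q_h-Q_c)$. The entropy generated per cycle is $\mathcal S^u=-Q_c/T_c-Q_h/T_h$.

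For the spin pair both follow exactly from Eq. (7). Moreover, Eq. (2) and the triangle inequality show that $|\mathbf r|-\mathbf e\cdot\mathbf r$ never increases on an isochore. The changes of $|\mathbf r|$ on the two isochores cancel, so $Q_c/\Omega_c+Q_h/\Omega_h\le0$. Every refrigerating cycle therefore satisfies

$$\mathrm{COP}\le\frac{\Omega_c}{\Omega_h-\Omega_c},\qquad \mathcal S^u\ge Q_c\Big(\frac1{T_O}-\frac1{T_c}\Big). \tag{17}$$

The frictionless cycle attains both bounds.

For the sudden ladder cycle, the populations on the hot isochore are

$$(p_0,p_1,p_2)=\frac{\big(1+(y-1)s,\;1+(y-1)(1-s),\;1\big)}{y+2}.$$

The mean heat current from the hot bath is

$$\mathcal P_h=(1-f)\nu\big[\delta\gamma_h(a_hp_0-p_1)+\Delta\kappa_h(b_hp_1-p_2)\big]. \tag{18}$$

Equations (13) and (18) give the COP and the entropy generation rate in closed form.

Consider case 3 with $T_c=20\delta$ and $T_O=\Delta/4$. Fix $\nu$, $\gamma_{c/h}$ and a sufficiently small $f$, and let $\delta/\Delta\to0$. Then $T_c/T_O=80\delta/\Delta\to0$, while $\mathcal P_c/(\gamma_cT_c)$ and $-\mathcal P_h/(\gamma_hT_h)$ tend to positive constants. The cooling power is linear in $T_c$, and the COP tends to a small but nonzero fraction of the Carnot value.

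## V. The Minimum Temperature

Let $g=(1+\sqrt5)/2$. Put $q=1$ for the class of incoherent cycles and $q=g$ for the class of all cycles.

**Main result.** *For the ladder of Sec. II B:*

*(a) A cycle of either class can refrigerate only if*

$$\delta\Big(\frac1{T_c}-\frac1{T_O}\Big)<\ln\max(1,qk). \tag{19}$$

*In particular, the minimum temperature of the class is exactly $T_O$ when $qk\le1$.*

*(b) If $qk>1$ and $\Lambda=1$, there is a constant $A_k$ such that a cycle of that class refrigerates whenever*

$$A_k\,\delta\le T_c\le T_O\le\Delta/A_k. \tag{20}$$

*For $k>2(\sqrt2-1)$, a four stroke sudden cycle suffices.*

### A. The lower bound

Assume that Eq. (19) fails, so that

$$a_h\ge\max(1,qk)\,a_c,\qquad b_h\ge b_c. \tag{21}$$

The cold Gibbs populations are $(\lambda_1,\lambda_2,\lambda_3)=(1,a_c,a_cb_c)/Z$. Let $\mathcal K$ be the set of states with

$$\lambda_3I\le\rho\le\lambda_1I.$$

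For incoherent cycles, include only diagonal states. In dimension three these inequalities say that $\rho$ is majorized by the Gibbs state. Thus $\mathcal K$ is the convex hull of the unitary images of the Gibbs state, or of its six permutations in the incoherent case.

The three coefficients in Eq. (5) are in nonincreasing order, because $\Lambda b_c\le1+a_c$ and $\Lambda(1+b_c)\ge1$. So $J_c$ is largest on $\mathcal K$ at the Gibbs state, where it vanishes:

$$J_c\le0\quad\text{on }\mathcal K. \tag{22}$$

The adiabats are unital and preserve $\mathcal K$. It remains to show that both isochores preserve it. The limit cycle then lies in $\mathcal K$, and Eq. (22) proves (a).

**Reduction to the extreme points.** It is enough to check that $\dot\lambda_1\le0$ and $\dot\lambda_3\ge0$ at each extreme point. Indeed, first order perturbation theory then puts $e^{\epsilon\mathcal L}\rho$ within $O(\epsilon^2)$ of $\mathcal K$, uniformly over the extreme points. By convexity the same holds for all $\rho\in\mathcal K$. The propagators contract the trace norm, so the error after $t/\epsilon$ steps is $O(\epsilon)$ and vanishes as $\epsilon\to0$.

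Let $x^i_n$ be the weight of level $n$ in the $i$th eigenvector of an extreme point. Consider a transition $n\leftrightarrow n+1$ with downward rate $r$ and upward rate $r\zeta$. Its contribution to $\dot\lambda_i$ is

$$r\sum_{j\ne i}\Big[x^i_nx^j_{n+1}(\lambda_j-\zeta\lambda_i)+x^i_{n+1}x^j_n(\zeta\lambda_j-\lambda_i)\Big]. \tag{23}$$

**The smallest eigenvalue.** For either bath and either transition, $b_c\le\zeta\le1$. Since $\lambda_3=b_c\lambda_2$, every term of Eq. (23) with $i=3$ is nonnegative. Hence $\dot\lambda_3\ge0$.

**The largest eigenvalue.** Write $u,v,w$ for $x^1,x^2,x^3$. For either bath $a_c\le a\le1$ and $b_c\le b\le1$. Equation (23) gives

$$\begin{aligned}
Z\dot\lambda_1={}&\gamma\big[u_0v_1(a_c-a)+u_1v_0(aa_c-1)+u_0w_1(a_cb_c-a)+u_1w_0(aa_cb_c-1)\big]\\
&+\kappa\big[u_1v_2(a_c-b)+u_2v_1(ba_c-1)+u_1w_2(a_cb_c-b)+u_2w_1(ba_cb_c-1)\big].
\end{aligned}\tag{24}$$

Only the term with $u_1v_2$ can be positive, so there is nothing to prove if $a_c\le b$. Otherwise use

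$$1-aa_cb_c\ge a-a_cb_c,\qquad 1-ba_cb_c\ge1-ba_c\ge a_c-b.$$

This gives

$$Z\dot\lambda_1\le\kappa(a_c-b)F-\gamma(a-a_cb_c)G, \tag{25}$$

where

$$F=u_1v_2-u_2(v_1+w_1)=u_1(w_0+w_1)-u_2,\qquad G=u_0w_1+u_1w_0.$$

The second form of $F$ uses $u_n+v_n+w_n=1$ and $\sum_nw_n=1$.

The two classes differ only in the inequality

$$F\le qG. \tag{26}$$

For a permutation, $u_1w_1=0$, so $F\le u_1w_0\le G$.

For a general basis, orthogonality of the first and third eigenvectors gives $\sqrt{u_2w_2}\ge|\sqrt{u_1w_1}-\sqrt{u_0w_0}|$. Therefore

$$u_2\ge u_2w_2\ge u_1w_1-2\sqrt{u_0w_0u_1w_1}.$$

Using $1+1/g=g$,

$$F\le u_1w_0+2\sqrt{(u_0w_1)(u_1w_0)}\le u_1w_0+g\,u_0w_1+\frac{u_1w_0}{g}=gG.$$

This proves Eq. (26).

Put $k'=\kappa/\gamma$. By Eqs. (25) and (26), it suffices that

$$qk'(a_c-b)\le a-a_cb_c. \tag{27}$$

If $qk'\le1$, this follows from $a\ge a_c$ and $b\ge a_cb_c$. That case includes the cold bath, for which $k'=\Lambda\delta/\Delta\le1/2$. For the hot bath with $qk>1$, Eq. (21) gives $qk(a_c-b_h)\le a_h-b_h\le a_h-a_cb_c$. This completes the proof of (a).

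### B. Attaining the thresholds

Under condition (20), as $A_k\to\infty$, the parameters approach uniformly the point

$$a_c=a_h=1,\qquad b_c=b_h=0,\qquad \kappa_c/\gamma_c=0. \tag{28}$$

Cases 1 and 2 of Sec. III B therefore prove (b) for incoherent cycles, and the statement about four stroke cycles. It remains to treat every $k>1/g$.

The constant $g$ in Eq. (26) is optimal. To see this, take as first and third eigenvectors the orthogonal pair

$$|\psi\rangle\propto(\epsilon,\;1,\;\epsilon^2-g\epsilon^4),\qquad |\chi\rangle\propto(g\epsilon^3,\;-\epsilon^2,\;1). \tag{29}$$

Then $F=(g^2+2g)\epsilon^6+O(\epsilon^8)$ and $G=(1+g^2)\epsilon^6+O(\epsilon^8)$, so $F/G\to g$. For $k>1/g$, fix $\epsilon$ with $kF>G$.

At the point (28), consider the following six stroke cycle.

1. A long hot isochore brings every state arbitrarily close to $\mathrm{diag}(\frac12,\frac12,0)$.
2. An adiabat maps $|2\rangle$ to $|\chi\rangle$, giving approximately $\frac12(I-|\chi\rangle\langle\chi|)$.
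3. A short hot isochore raises $\langle\psi|\rho|\psi\rangle$ above $\frac12$. By Eq. (24), its initial rate of change in that state is $\frac12\gamma_h(kF-G)>0$.
4. An adiabat maps $|\psi\rangle$ to $|0\rangle$.
5. A short cold isochore extracts heat, since Eq. (5) now reads $J_c=\delta\gamma_c(2p_0-1)>0$.
6. An adiabat that preserves the populations returns the medium to the hot bath.

Fix the two short times first, and then take the long time large enough. Then $Q_c/\delta$ is bounded below by a positive number, for every initial state.

With times measured in units of $1/\gamma_c$ and $1/\gamma_h$, the quantity $Q_c/\delta$ is continuous in the initial state and in the five parameters of Eq. (28). It thus stays positive in a neighborhood of that point. This proves (b).

### C. Any number of spins

Let $N$ spins have $H=\Omega\sum_i|1\rangle\langle1|_i$. With $\sigma=|0\rangle\langle1|$, let

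$$\mathcal L=\Gamma\sum_i\big[(1-n)\mathcal D[\sigma_i]+n\,\mathcal D[\sigma_i^\dagger]\big],\qquad n=\frac1{e^{\Omega/T}+1}. \tag{30}$$

The adiabats may entangle all the spins. Appendix B shows that on an isochore the von Neumann entropy obeys

$$\dot{\mathcal S}\ge\Gamma\,[N h(n)-\mathcal S], \tag{31}$$

where $h$ is the binary entropy.

Giving each pair of connected levels its own jump operator amounts to averaging Eq. (30) over diagonal unitaries. Such averaging preserves Eq. (31), as does additional dephasing. The spin pair of [1] is therefore included.

Put $n_*=\min(n_c,n_h)$. By Eq. (31), any entropy deficit below $Nh(n_*)$ shrinks by a fixed factor in each period, since the adiabats do not lower the entropy. A periodic solution therefore has $\mathcal S\ge Nh(n_*)$ at all times.

If $\bar n$ is the mean excited fraction, subadditivity and concavity give $\mathcal S\le Nh(\bar n)$. Hence $\bar n\ge n_*$, and

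$$J_c=N\Omega_c\Gamma_c(n_c-\bar n)\le N\Omega_c\Gamma_c\max(0,n_c-n_h). \tag{32}$$

The right side vanishes for $T_c\le T_O$. The minimum temperature is thus exactly $T_O$ for every $N$. The case $N=1$ shows that three levels are the fewest for which coherence can lower it.

## VI. Discussion

In the ladder cycle the upper transition pumps population into the most occupied eigenstate, as in the Overhauser effect [13]. The lower transition removes it. Tilting this eigenstate multiplies the pumping by $1-s$, but multiplies the loss by $(1-s)^2+s^2\approx1-2s$. The loss falls faster because coherence outlives a population difference. The same property of relaxation is used in the optimal control of a single spin [14].

Both coherence and short contact are necessary. For $k\le1$ and $T_c\le T_O$, no incoherent cycle cools. Neither does a four stroke cycle that equilibrates with the hot bath: the hot Gibbs state lies in $\mathcal K$, which the adiabats and the cold isochore preserve.

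The effect does not need fine tuning. Part (a) holds for all $1\le\Lambda\le2$, and condition (14) is a strict inequality, so the separation holds on an open set of parameters. Extra decay of the $0$–$1$ coherence at rate $\gamma_\phi$ in the hot bath adds $2\gamma_\phi s(1-s)$ to $\Gamma_-$. For $k=\Lambda=1$, near the point (28), a small tilt still refrigerates whenever $\gamma_\phi<\gamma_h/2$.

The analysis assumes the weak-coupling dissipators and unrestricted unitary adiabats, equally for both classes. The explicit example needs a strongly anharmonic ladder, and its efficiency is low. The thresholds in $k$ and the order of the minimum temperature are exact, but its prefactor is not determined. For $k=\Lambda=1$ and $20\delta\le T_O\le\Delta/4$, Eqs. (16) and (19) place it between $1.8\,\delta$ and $20\,\delta$, while the incoherent minimum is $T_O$.

## Appendix A: The limit cycle of the spin pair

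Write $\mathbf r=(\ell,\boldsymbol\xi)$ with $\ell=\mathbf e\cdot\mathbf r$, and let $\hat{\mathbf x}$ be the transverse tilt direction. Let $N_\alpha$ be $K_\alpha$ times the plane rotation by $\phi_\alpha$, and let $M_i=\mathrm{diag}(C_i,1)$. The segments give

$$\begin{aligned}
\ell_C&=C_1\ell_B-S_1\hat{\mathbf x}\cdot\boldsymbol\xi_B,&\boldsymbol\xi_C&=S_1\ell_B\hat{\mathbf x}+M_1\boldsymbol\xi_B,&\boldsymbol\xi_D&=N_h\boldsymbol\xi_C,\\
\ell_A&=C_2\ell_D-S_2\hat{\mathbf x}\cdot\boldsymbol\xi_D,&\boldsymbol\xi_A&=S_2\ell_D\hat{\mathbf x}+M_2\boldsymbol\xi_D,&\boldsymbol\xi_B&=N_c\boldsymbol\xi_A.
\end{aligned}$$

With $P=N_hM_1N_cM_2$, elimination yields

$$(1-P)\boldsymbol\xi_D=N_h(S_1\ell_B+S_2\ell_DM_1N_c)\hat{\mathbf x}.$$

Here $\det(1-P)=d$, which is positive because $\|P\|\le K<1$. The identity $(1-P)^{-1}=(1-\mathrm{adj}\,P)/d$ for $2\times2$ matrices gives

$$d\,\hat{\mathbf x}\cdot\boldsymbol\xi_D=S_1K_h(\cos\phi_h-K\cos\phi_c)\ell_B+S_2K(C_1X-Y-KC_1)\ell_D.$$

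Hence $\ell_A=t_{cc}\ell_B+t_{ch}\ell_D$, and by symmetry $\ell_C=t_{hc}\ell_B+t_{hh}\ell_D$.

Let $t$ be this $2\times2$ matrix, $\hat\eta=\mathrm{diag}(\eta_c,\eta_h)$ and $\mathbf z=(z_c,z_h)$. Equation (2) becomes

$$(1-t\hat\eta)\begin{pmatrix}\ell_A-z_c\\ \ell_C-z_h\end{pmatrix}=(t-1)\mathbf z.$$

Cramer's rule gives Eq. (7). The adiabats preserve $|\mathbf r|$ and the isochores shrink $|\boldsymbol\xi|$, so $\ell_A^2+\ell_C^2\le\ell_B^2+\ell_D^2$ for arbitrary $\ell_B,\ell_D$. Thus $\|t\|\le1$, and $\det(1-t\hat\eta)>0$.

## Appendix B: The entropy inequality

The argument is the intertwining method that Carlen and Maas used for fermions [15], applied to one spin and an arbitrary remainder $R$.

Set $\Gamma=1$ and take $\rho>0$; the integrated form of Eq. (31) extends to all states by continuity. Let $\Phi_t$ damp only the chosen spin, whose Gibbs state is $\pi=\mathrm{diag}(1-n,n)$. In the eigenbasis of $\rho$, with eigenvalues $\mu_j$, the relative entropy $D(\Phi_t\rho\|\pi\otimes\rho_R)$ initially decreases at the rate

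$$\mathcal I(\rho)=\sum_{jl}|\sigma_{jl}|^2\big[(1-n)\mu_l-n\mu_j\big]\ln\frac{(1-n)\mu_l}{n\mu_j}.$$

For positive definite $A$ and $B$ define

$$\|W\|^2_{A,B}=\int_0^\infty\mathrm{tr}\big[W^\dagger(A+x)^{-1}W(B+x)^{-1}\big]dx.$$

This is half the Hessian of the relative entropy at $A\oplus B$ in the off-diagonal direction $W$. By monotonicity of relative entropy [16], it cannot increase when one channel acts on $W$, $A$ and $B$.

Direct evaluation gives $\mathcal I=\|(1-n)\sigma\rho-n\rho\sigma\|^2_{n\rho,(1-n)\rho}$. Multiply the argument on the left by $\sigma_z=\mathrm{diag}(1,-1)$, and put $\tilde\rho=\sigma_z\rho\sigma_z$. Then

$$\mathcal I(\rho)=\|W(\rho)\|^2_{n\tilde\rho,(1-n)\rho},\qquad W(\rho)=\pi\otimes\rho_{10}+\sigma\otimes(\rho_{11}-n\rho_R),$$

where $\rho_{ij}=\langle i|\rho|j\rangle$ are operators on $R$.

Under $\Phi_t$, the block $\rho_{10}$ decays as $e^{-t/2}$, and $\rho_{11}-n\rho_R$ decays as $e^{-t}$. Also $\Phi_t\pi=\pi$ and $\Phi_t\sigma=e^{-t/2}\sigma$. Therefore

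$$W(\Phi_t\rho)=e^{-t/2}\Phi_tW(\rho).$$

Since $\Phi_t$ commutes with conjugation by $\sigma_z$, monotonicity gives $\mathcal I(\Phi_t\rho)\le e^{-t}\mathcal I(\rho)$. Integration over $t$ yields $D(\rho\|\pi\otimes\rho_R)\le\mathcal I(\rho)$.

Let $\bar n_i$ be the excited population of the chosen spin $i$. Its contribution to $\dot{\mathcal S}$ is

$$\mathcal I-(\bar n_i-n)\ln\frac{1-n}{n}\;\ge\;D(\rho\|\pi\otimes\rho_R)-(\bar n_i-n)\ln\frac{1-n}{n}=h(n)-\mathcal S(i|R),$$

where $\mathcal S(i|R)=\mathcal S(\rho)-\mathcal S(\rho_R)$. Strong subadditivity [17] and the chain rule give $\sum_i\mathcal S(i|R)\le\mathcal S$. Summing over the spins proves Eq. (31).
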